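# Crossing Number is NP-hard for treewidth 3 and for constant treedepth

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that computing the crossing number is NP-hard on simple graphs of treewidth 3 and on multigraphs of pathwidth 3. Both bounds are optimal, and the best previous bounds were 9 and 12. The problem is also NP-hard on simple graphs with feedback vertex set number 3 and treedepth 6. Unless P = NP, this rules out FPT and XP algorithms for these two parameters. For multigraphs, treedepth 4 is polynomial and treedepth 5 is NP-hard. The same construction shows that Minimum Linear Arrangement is NP-complete on series-parallel graphs.

## 1. Introduction

**Crossing Number** asks whether a graph $G$ can be drawn in the plane with at most $K$ crossings. Garey and Johnson [7] proved that it is NP-complete. Its complexity in terms of treewidth, pathwidth, treedepth and feedback vertex set number has been raised repeatedly [1, 2, 16]; see the introduction of [9].

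### Previous results

Hliněný and Khazaliya [9] proved NP-hardness for multigraphs of pathwidth 12, and for simple graphs of pathwidth 13 or treewidth 9. Their graphs have unbounded treedepth and unbounded feedback vertex set number. To my knowledge, no hardness result was known for these two parameters.

Biedl, Chimani, Derka and Mutzel [1] gave a linear-time algorithm for maximal simple graphs of pathwidth 3, and a 2-approximation for all simple graphs of pathwidth 3. They also proved weak NP-hardness of the weighted problem at pathwidth 4. That result uses weights written in binary and does not transfer to unweighted graphs. Hliněný and Sankaran [10] proved that Crossing Number on simple graphs is FPT in the vertex cover number.

### New results

Multigraphs are given by listing all their edges, so multiplicities are in unary.

**Theorem 1.** Crossing Number is NP-complete on each of the following classes.

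- **(a)** Simple graphs with feedback vertex set number at most 3, pathwidth at most 4 and treedepth at most 6.
- **(b)** Simple graphs with treewidth at most 3 and treedepth at most 6. Also multigraphs with treewidth at most 3 and treedepth at most 5.
- **(c)** Multigraphs with pathwidth at most 3.
- **(d)** Multigraphs with vertex cover number at most 6.

**Theorem 2.** The crossing number of a multigraph of treedepth at most 4 can be computed in polynomial time.

| Parameter | NP-hard before [9] | NP-hard here | Polynomial up to |
|---|---|---|---|
| treewidth, simple graphs | 9 | **3** | 2 (planar) |
| pathwidth, multigraphs | 12 | **3** | 2 (planar) |
| pathwidth, simple graphs | 13 | **4** | 2 (planar) |
| treedepth, multigraphs | – | **5** | 4 (Theorem 2) |
| treedepth, simple graphs | – | **6** | 4 (Theorem 2) |
| feedback vertex set, simple graphs | – | **3** | 1 (planar) |
| vertex cover, multigraphs | – | **6** | 3 (Theorem 2) |

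**Minimum Linear Arrangement** (MLA) asks for a bijection $\lambda:V(G)\to\{1,\dots,|V(G)|\}$ minimizing $\sum_{uv\in E(G)}|\lambda(u)-\lambda(v)|$. It is polynomial on forests [13] and FPT in the vertex cover number [11]. Eikel, Scheideler and Setzer [5] state that its NP-hardness on series-parallel graphs is unsettled. I know of no hardness result for any constant treewidth; see also [6].

**Theorem 3.** MLA is NP-complete on simple graphs with feedback vertex set number at most 1, pathwidth at most 2 and treedepth at most 4. It is also NP-complete on simple two-terminal series-parallel graphs.

### The method and its sources

The starting point is the bin-packing reduction of Gima, Kobayashi and Okada [8] for $k$-planarity. They join a few hub vertices by large bundles of *spokes*, that is, paths of length two. The spokes form an uncrossed frame while adding almost nothing to the width parameters. The frame cuts the plane into regions, and each of many connected pieces must choose one region.

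In [8], the bound on crossings per edge gives each region a capacity. The crossing number is a single sum and provides no such capacities. We use two regions and make the crossings between pieces in the same region add up to a constant plus a sum of squares (Lemma 6). One crossing budget then enforces arbitrarily many linear equations.

The two-pole frame in Lemma 4 goes back to Garey and Johnson [7]. The sorting arguments are instances of Smith's rule [15], and related quadratic expressions are familiar in parallel-machine scheduling [4, 14].

## 2. Spokes, layouts and drawings

Drawings satisfy the usual conventions. Edges are simple arcs that avoid other vertices, and they meet in finitely many proper crossings, with two edges through each crossing.

A multigraph can be viewed as a simple graph with positive integer edge weights $w$, where a crossing of $e$ and $f$ costs $w(e)w(f)$. The minimum cost equals the crossing number of the multigraph. This is standard [9]: redraw each bundle of parallel edges along its least crossed member.

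The *spoke graph* $G^\circ$ of a weighted graph $G$ replaces every edge of weight $w\ge2$ by $w$ paths of length two. Edges of weight 1 are kept. The graph $G^\circ$ is simple, and $\mathrm{cr}(G^\circ)=\mathrm{cr}(G)$. Each new vertex has two neighbours, which are adjacent in $G$. Hence

$$\mathrm{tw}(G^\circ)\le\max(\mathrm{tw}(G),2),\qquad \mathrm{td}(G^\circ)\le \mathrm{td}(G)+1. \tag{1}$$

All our reductions pass through one ordering problem. Let $H$ be a simple graph with positive integer vertex *lengths* $p$ and edge *weights* $w$, written in unary. In a linear order $\pi$ of $V(H)$, an edge *passes over* the vertices strictly between its ends. Define

$$\mathrm{cost}(\pi)=\sum_{e\text{ passes over }x}w(e)\,p(x),\qquad \mathrm{opt}(H)=\min_\pi \mathrm{cost}(\pi).$$

The problem **Layout** asks whether $\mathrm{opt}(H)\le K$. Up to an additive constant, this is the single-row facility layout problem. All our thresholds $K$ are polynomially bounded.

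**Lemma 4.** Let $W$ be the total edge weight of $H$, and let $L=W^2+|K|+1$. Form $G$ from $H$ by adding two vertices $s,t$, an edge $st$ of weight $L^2$, and edges $sv$ and $tv$ of weight $Lp(v)$ for every $v\in V(H)$. Then

$$\mathrm{opt}(H)\le K\iff \mathrm{cr}(G)<L(K+1).$$

*Proof.* Suppose $\mathrm{cost}(\pi)\le K$. Place $V(H)$ on a horizontal line in the order $\pi$, and draw the edges of $H$ as semicircles above the line. Put $s$ far above and $t$ far below. Draw the paths $svt$ without mutual crossings, each vertical in a horizontal strip containing all the semicircles. Draw $st$ to the left of everything.

An edge of $H$ crosses $sxt$ once if it passes over $x$, and otherwise not at all. Two edges of $H$ cross at most once. After a perturbation to remove triple points, the cost is at most $LK+W^2<L(K+1)$.

Conversely, take a drawing of cost less than $L(K+1)\le L^2$. The edge $st$ is uncrossed, and no two edges incident with $\{s,t\}$ cross. Thus $st$ and the paths $svt$ are internally disjoint arcs. Order $V(H)$ by the rotation at $s$, starting after $st$, and call this order $\pi$.

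If an edge $uv$ passes over $x$ in $\pi$, then the cycle $sxts$ separates $u$ from $v$. So $uv$ crosses $sx$ or $xt$, at cost $Lw(uv)p(x)$. Different pairs $(uv,x)$ give different crossings. Therefore $L\cdot\mathrm{cost}(\pi)<L(K+1)$. ∎

## 3. Many equations from one sum

The problem **Balance** is defined as follows. We are given nonempty sets $S_1,\dots,S_m\subseteq U=\{1,\dots,n\}$ of even size. Each element lies in at least one and at most three sets. The question is whether some $\sigma:U\to\{-1,+1\}$ satisfies $\sum_{u\in S_k}\sigma(u)=0$ for every $k$.

**Lemma 5.** Balance is NP-hard.

*Proof.* Deciding whether a 3-uniform hypergraph is 2-colourable is NP-hard [12]. Discard isolated vertices and add a new private element to each triple. A signed triple is non-monochromatic exactly when its new element can be signed to make the sum zero.

Now replace each element occurring in $d$ sets by copies $x_1,\dots,x_d$, one per occurrence. For $1\le i<d$, add an element $y_i$ and the sets $\{x_i,y_i\}$ and $\{y_i,x_{i+1}\}$. These sets can all be balanced exactly when the copies have equal signs. Every element now occurs at most three times. ∎

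Fix an instance of Balance. A *job* is a pair $j=(u,k)$ with $u\in S_k$. Its *owner* is $u(j)=u$ and its *class* is $k(j)=k$. Let $J$ be the set of jobs, let $N=|J|$, and let $J_u$ be the set of jobs owned by $u$. Then $N\ge2$ is even, $n\le N$, $m\le N/2$ and $1\le|J_u|\le3$.

We identify the signs $-$ and $+$ with the sides left and right. Call $\tau:J\to\{-1,+1\}$ *consistent* if it is constant on every $J_u$. Define

$$E(\tau)=\sum_{\{i,j\}:\ \tau(i)=\tau(j)}\min(k(i),k(j)),$$

where the sum is over unordered pairs of distinct jobs. Let $N_r$ be the number of jobs of class at least $r$. Each $N_r$ is even, so

$$E_0=\sum_{r=1}^m\left(\frac{N_r^2}{4}-\frac{N_r}{2}\right)$$

is a nonnegative integer.

**Lemma 6.** For every $\tau$,

$$E(\tau)=E_0+\frac14\sum_{r=1}^m D_r^2,\qquad\text{where } D_r=\sum_{j:\,k(j)\ge r}\tau(j).$$

In particular, $E(\tau)\ge E_0$. The Balance instance is positive if and only if some consistent $\tau$ has $E(\tau)=E_0$.

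*Proof.* The number $\min(k(i),k(j))$ counts the $r\ge1$ for which both jobs have class at least $r$. The jobs of class at least $r$ split by sign into groups of sizes $(N_r\pm D_r)/2$. The number of same-sign pairs among them is therefore $(N_r^2+D_r^2)/4-N_r/2$. Summing over $r$ gives the identity.

All the $D_r$ vanish exactly when the signs in each class sum to zero. For consistent $\tau$, these are the equations of Balance. ∎

## 4. Hard layout instances

All four constructions start from Balance. They have polynomial size and polynomially bounded numbers.

### 4.1 One hub and short paths

**Proposition 7.** Layout is NP-hard when $H$ has a vertex $c$ such that every component of $H-c$ is a path on at most three vertices with all edge weights 1.

*Proof.* Put $K=N^2(E_0+1)-1$. The vertices are the jobs, each of length 1, and a vertex $c$ of length $K+1$. Join $c$ to each job $j$ by an edge of weight $N^2k(j)$. Connect each $J_u$ by a path of edges of weight 1.

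Suppose $\tau$ is consistent and $E(\tau)=E_0$. Put each job $j$ on side $\tau(j)$ of $c$. On each side, let the classes be nonincreasing away from $c$. Call this the *sorted order* of $\tau$.

No edge passes over $c$. For two jobs on the same side, the edge from $c$ to the outer job passes over the inner one, and the outer job has the smaller or equal class. So the edges at $c$ cost exactly $N^2E_0$. There are fewer than $N$ other edges, each costing less than $N$. The total is at most $K$.

Conversely, take an order of cost at most $K$, and let $\tau(j)$ be the side of $c$ containing $j$. No edge passes over $c$, so $\tau$ is consistent. Each same-side pair $i,j$ contributes at least $N^2\min(k(i),k(j))$. Hence $N^2E(\tau)\le K$, which forces $E(\tau)=E_0$. ∎

### 4.2 Shallow trees

**Proposition 8.** Layout is NP-hard on trees of treedepth at most 3.

*Proof.* The vertices are the jobs, each of length 1, and a vertex $c$ of length $E_0+1$. For each $u$, list $J_u$ as $j_1,\dots,j_d$ in decreasing order of class, and add the path $cj_1\cdots j_d$. The edge entering $j_a$ gets weight $k(j_a)+\dots+k(j_d)$. Removing $c$ from this tree leaves paths on at most three vertices, so its treedepth is at most 3.

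Let $E_1$ be the sum of $\min(k(i),k(j))$ over pairs of jobs with the same owner. Put $K=E_0-E_1$.

Let $P_j$ be the path from $c$ to $j$. Since $w(e)=\sum_{j:\,e\in P_j}k(j)$, we can compute the cost by charging each path $P_j$ separately, with weight $k(j)$.

In the sorted order of a consistent $\tau$, each $P_j$ is monotone. It passes once over each job between $c$ and $j$ that has a different owner, and over nothing else. The cost is $E(\tau)-E_1$. So a positive instance has an order of cost $K$.

Conversely, in an order of cost at most $K$, no edge passes over $c$. The sides of $c$ therefore define a consistent $\tau$. Take two jobs with different owners on the same side, and let $j$ be the outer one. Some edge of $P_j$ passes over the inner one. Thus the cost is at least $E(\tau)-E_1$, which forces $E(\tau)=E_0$. ∎

### 4.3 Caterpillars

A caterpillar is a path with pendant leaves. Here the jobs will hang from different places on the path, so each job has a bias towards one side. We cancel this bias with extra leaves.

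**Proposition 9.** Layout is NP-hard on caterpillars.

*Proof.* Put $Q=N^3$, fix a bijection $\iota:J\to\{1,\dots,N\}$, and let $\rho_j=Qk(j)+\iota(j)$. The numbers $\rho_j$ are distinct and greater than $Q$. Let $R(\tau)$ be the sum of $\min(\rho_i,\rho_j)$ over same-sign pairs. Since $N\binom N2<Q$,

$$QE(\tau)\le R(\tau)<Q(E(\tau)+1). \tag{2}$$

**Construction.** The constants $Z$ and $\Omega$ are fixed below.

- The *core* consists of a *spine* $z_-c_1\cdots c_nz_+$ and one leaf $h_u$ at each $c_u$. All core edges have weight $\Omega$.
- Each job $j$ is a leaf at $c_{u(j)}$, attached with weight $\rho_j$.
- Put $g_j^-=2(u(j)-1)\rho_j$ and $g_j^+=2(n-u(j))\rho_j$. For each job $j$ and sign $\varepsilon$, attach *ballast* leaves to $z_\varepsilon$: $g_j^\varepsilon$ leaves with weight $\rho_j-1$, another $g_j^\varepsilon$ with weight $\rho_j+1$, and $2g_j^{-\varepsilon}$ with weight $\rho_j$.

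The vertices $z_\pm$ have length $Z$, and all other vertices have length 1.

Let $\varphi_\varepsilon(x)$ be the sum of $\min(x,b)$ over the weights $b$ of the ballast leaves at $z_\varepsilon$. For integers $x$ and $r$,

$$\min(x,r-1)+\min(x,r+1)=2\min(x,r)-\mathbf 1_{x=r}.$$

The $\rho_j$ are distinct, so

$$\varphi_\varepsilon(\rho_j)+g_j^\varepsilon=2\sum_{i\in J}(g_i^-+g_i^+)\min(\rho_i,\rho_j)=:\gamma_j. \tag{3}$$

This value does not depend on $\varepsilon$.

Let $A$ be $\sum_j\gamma_j$ plus the sum, over all pairs of ballast leaves with the same neighbour, of the smaller of their two weights. Set

$$K_0=A+Q(E_0+1)-1,\qquad Z=K_0+n+1,\qquad \Omega=K_0+Z\sum_j\rho_j+1,$$

$$K=n\Omega+Z\sum_j\rho_j+K_0=(n+1)\Omega-1.$$

**Standard orders.** Call an order *standard* if it satisfies two conditions.

1. The core vertices are consecutive and appear as $z_-,\{c_1,h_1\},\dots,\{c_n,h_n\},z_+$, with each pair in either order.
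2. The ballast leaves of $z_\varepsilon$ lie on side $\varepsilon$ of the core.

In a standard order, let $\tau(j)$ be the side of job $j$. Call $j$ *misplaced* if its edge passes over $h_{u(j)}$. The cost has three parts.

- The core edges cost $n\Omega$.
- The edge of job $j$ pays $Z\rho_j+g_j^{\tau(j)}$ for passing over core vertices, plus $\rho_j$ if $j$ is misplaced.
- For any two non-core leaves on the same side, the edge of the outer leaf passes over the inner leaf. This costs at least the smaller of their weights.

By (3), the total is at least

$$n\Omega+Z\sum_j\rho_j+A+R(\tau)+\sum_{j\text{ misplaced}}\rho_j. \tag{4}$$

Equality holds when the weights on each side are nonincreasing away from the core.

**Positive instances.** Let $\sigma$ solve Balance. Take a standard order with $J_u$ on side $\sigma(u)$, with $h_u$ on the opposite side of $c_u$, and with both sides sorted. No job is misplaced. By (2) and (4), the cost is at most $K$.

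**Orders of cost at most $K$.** We first show that such an order is standard, up to reversal.

Since $Z\ge n+1$, no core edge passes over $z_-$ or $z_+$. The core stays connected when either of these vertices is removed. Hence they are the first and last core vertices, and we may assume that $z_-$ is first.

Every non-spine vertex between $z_-$ and $z_+$ is passed over by a spine edge. The vertices $h_u$ already account for cost $n\Omega$. Since $K<(n+1)\Omega$, core edges make no further passes. Consequently the spine is monotone, each $h_u$ is next to $c_u$, and no job or ballast leaf lies between $z_-$ and $z_+$. This proves condition 1.

Every job edge now passes over $z_-$ or $z_+$, which costs $Z\sum_j\rho_j$ in total. The remaining budget is $K_0<Z$. So no ballast edge passes over $z_\pm$, which proves condition 2.

Now (2) and (4) give

$$QE(\tau)+\sum_{j\text{ misplaced}}\rho_j<Q(E_0+1).$$

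Since $E(\tau)\ge E_0$ and $\rho_j>Q$, we get $E(\tau)=E_0$, and no job is misplaced. All jobs of $u$ therefore lie on the side of $c_u$ opposite to $h_u$. Thus $\tau$ is consistent, and the Balance instance is positive. ∎

### 4.4 Bounded vertex cover

**Proposition 10.** Layout is NP-hard on graphs with a vertex cover of size 4.

*Proof.* We first restate Balance as an assignment problem. Each *item* $x$ has a length $p_x$ and two labels $a_x^-,a_x^+$.

- Each job $(u,k)$ gives an item of length 1 with labels $(a^-,a^+)=(2u,2k)$.
- Each $u\in U$ gives one extra item of length $|J_u|$ with labels $(2u,2m+2)$.

The total length is $2N$, and all labels are even and at most $2N$.

On side $-$, label $2u$ has *target* $|J_u|$. On side $+$, label $2k$ has target $|S_k|/2$ for $k\le m$, and label $2m+2$ has target $N/2$. The targets on each side sum to $N$. An assignment $\tau$ of items to sides is *exact* if, for every side $\varepsilon$ and label $\ell$, the items on that side with $a_x^\varepsilon=\ell$ have total length equal to the target.

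The left target of $2u$ is met exactly when all jobs of $u$ are on one side and its extra item is on the other. The right targets then say that each class is split equally. So an exact assignment exists if and only if the Balance instance is positive.

For $1\le r\le2N$, let $X_r^\varepsilon$ be the total length of the items on side $\varepsilon$ with $a_x^\varepsilon\ge r$. Let $T_r^\varepsilon$ be the sum of the targets on that side with labels at least $r$. Exactness means that $X_r^\varepsilon=T_r^\varepsilon$ for all $r$ and $\varepsilon$.

**Construction.** Put $B=100N^3$ and

$$f_x^\varepsilon=(N+2)a_x^{-\varepsilon}+\sum_{r=1}^{a_x^\varepsilon}(2T_r^\varepsilon-N),\qquad
b_x^\varepsilon=\tfrac12\left(B-a_x^--a_x^++f_x^\varepsilon-f_x^{-\varepsilon}\right).$$

The numbers $f_x^\varepsilon$ are even, and $|f_x^\varepsilon|\le6N^2$. So the $b_x^\varepsilon$ are positive integers with $|b_x^\varepsilon-B/2|\le7N^2$. Also $a_x^-+a_x^++b_x^-+b_x^+=B$, and $b_x^{-\varepsilon}+f_x^\varepsilon$ does not depend on $\varepsilon$.

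The graph $H$ consists of the items and a path $z_-c_-c_+z_+$ with edge weights $\Omega,2\Omega,\Omega$. The vertices $c_\pm$ have length 1, and $z_\pm$ have length $Z$. For both signs $\varepsilon$, join item $x$ to $z_\varepsilon$ with weight $p_xa_x^\varepsilon$ and to $c_\varepsilon$ with weight $p_xb_x^\varepsilon$. The four path vertices form a vertex cover.

**Standard orders.** Call an order *standard* if it has the form $z_-,\text{items},c_-,c_+,\text{items},z_+$. In such an order the path costs $2N\Omega$. Let $\tau$ record the sides of the items, and let $P_\varepsilon$ be their total length on side $\varepsilon$.

Suppose $x$ and $y$ are on side $\varepsilon$, with $x$ closer to $z_\varepsilon$. The passes of the edges of each over the other cost $p_xp_y(B-a_x^\varepsilon+a_y^\varepsilon)$. Sorting each side by label minimizes all these terms at once. Apart from the path, the minimum cost for a given $\tau$ is therefore

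$$F(\tau)=\sum_\varepsilon\left[\ \sum_{\{x,y\}\text{ on side }\varepsilon}p_xp_y\left(B-|a_x^\varepsilon-a_y^\varepsilon|\right)+\sum_{x\text{ on side }\varepsilon}p_x\left(b_x^{-\varepsilon}+(2+P_{-\varepsilon})a_x^{-\varepsilon}\right)\right].$$

The second inner sum counts passes over $c_\pm$ and over items on the other side.

Suppose first that $P_-=P_+=N$. On side $\varepsilon$, dropping the superscripts,

$$-\sum_{\{x,y\}}p_xp_y|a_x-a_y|=-\sum_rX_r(N-X_r)=\sum_r\left((X_r-T_r)^2+(2T_r-N)X_r-T_r^2\right).$$

The terms linear in $X_r$ combine with the second inner sum to give $\sum_xp_x(b_x^{-\tau(x)}+f_x^{\tau(x)})$, which is independent of $\tau$. The sum of $p_xp_y$ over same-side pairs is $N^2-\frac12\sum_xp_x^2$, which is also independent of $\tau$. Hence

$$F(\tau)=K_0+\sum_{\varepsilon,r}(X_r^\varepsilon-T_r^\varepsilon)^2\qquad\text{whenever }P_+=N, \tag{5}$$

for a constant $K_0$. We can compute $K_0$ from the assignment $\tau_0$ that puts all job items on the right and all extra items on the left.

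For arbitrary $\tau$, collecting the terms that contain $B$ gives

$$F(\tau)=B\left(\kappa+(P_+-N)^2\right)+F'(\tau),\qquad \kappa=N^2+N-\tfrac12\sum_xp_x^2,$$

where $|F'(\tau)|\le4N^3+2N\left(7N^2+(2N+2)2N\right)\le30N^3$. So $P_+\ne N$ implies $F(\tau)>F(\tau_0)\ge K_0$. Together with (5), this shows that $F(\tau)\le K_0$ if and only if $\tau$ is exact.

**Forcing a standard order.** Set $\Omega=|K_0|+1$, $K=2N\Omega+K_0$ and $Z=K+1$. In an order of cost at most $K$, no edge passes over $z_\pm$. Both $H-z_-$ and $H-z_+$ are connected, so $z_-$ and $z_+$ are the two ends of the order.

The path then passes over every item, at cost at least $2N\Omega$. Since $K<(2N+1)\Omega$, no path edge passes over $c_\pm$, and $c_-c_+$ passes over no item. The order is standard up to reversal. Thus $\mathrm{opt}(H)\le K$ if and only if an exact assignment exists. ∎

## 5. Proof of Theorem 1

Membership in NP is standard [7]. Apply Lemma 4 to each proposition of Section 4. The resulting multigraph $G$ has polynomial size and satisfies $G-\{s,t\}=H$. Recall that $\mathrm{cr}(G^\circ)=\mathrm{cr}(G)$.

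**(a)** Use Proposition 7. Each component of $G^\circ-\{s,t,c\}$ is a path on at most three vertices, possibly with pendant leaves. Such a forest has pathwidth at most 1 and treedepth at most 3. So $G^\circ$ has feedback vertex set number at most 3, pathwidth at most 4 and treedepth at most 6.

**(b)** Use Proposition 8. Then $\mathrm{tw}(G)\le3$ and $\mathrm{td}(G)\le5$. By (1), $\mathrm{tw}(G^\circ)\le3$ and $\mathrm{td}(G^\circ)\le6$.

**(c)** Use Proposition 9. A caterpillar has pathwidth at most 1, so $G$ has pathwidth at most 3.

**(d)** Use Proposition 10, and add $s$ and $t$ to the vertex cover. ∎

## 6. Treedepth 4

**Lemma 11.** Let $G$ be a multigraph with a vertex cover $T$ of size 3. Then $\mathrm{cr}(G)$ can be computed in polynomial time. Moreover, $G$ has an optimal drawing in which any two vertices of $T$ can be joined by an uncrossed arc.

*Proof.* View $G$ as a weighted graph. Let $X$ be the set of vertices outside $T$ that are adjacent to all of $T$. For distinct $i,j\in X$, put

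$$\mu(i,j)=\min\{w(ix)w(jy):x,y\in T,\ x\ne y\}.$$

We claim that

$$\mathrm{cr}(G)=\min_{\tau:X\to\{-,+\}}\ \sum_{\{i,j\}:\ \tau(i)=\tau(j)}\mu(i,j). \tag{6}$$

**Lower bound.** We use the classical rotation argument; see, for example, [3]. Adjacent edges do not cross in an optimal drawing of a multigraph. The same therefore holds in an optimal weighted drawing.

In such a drawing, let $\tau(i)$ record the cyclic order of the three edges at $i$. In a plane $K_{2,3}$, the two vertices of degree 3 have opposite cyclic orders. So if $\tau(i)=\tau(j)$, some edge $ix$ crosses some edge $jy$ with $x\ne y$. This costs at least $\mu(i,j)$, and different pairs give different crossings.

**Upper bound.** For $i\in X$, choose a lightest edge at $i$ and call it the *light edge* of $i$. Let $x(i)\in T$ be its other end and $a_i$ its weight. Let $b_i$ be the smaller of the other two weights at $i$. Then

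$$\mu(i,j)=\begin{cases}a_ia_j&\text{if }x(i)\ne x(j),\\ \min(a_ib_j,a_jb_i)&\text{if }x(i)=x(j).\end{cases}$$

Draw an auxiliary triangle on $T$ on the sphere. Draw the edges within $T$, and the vertices outside $T\cup X$ with their edges, along this triangle without crossings. Given $\tau$, use one face of the triangle for each sign, as follows.

For each $x\in T$, write $T\setminus\{x\}=\{y,z\}$, and consider the vertices $i$ of that sign with $x(i)=x$. Draw their paths $yiz$ as nested arcs near the side $yz$, with $a_i/b_i$ nondecreasing towards the centre of the face.

Route their light edges towards the centre in a band of parallel curves. When the band reaches the next path $yjz$, it crosses the edge of weight $b_j$, and the light edge of $j$ then joins the band. An earlier vertex $i$ and a later vertex $j$ contribute $a_ib_j=\mu(i,j)$.

Finally, lead the three bands to their opposite corners so that any two bands cross once. A pair in different bands contributes $a_ia_j=\mu(i,j)$. This proves (6), and the auxiliary triangle is uncrossed.

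**Algorithm.** Group $X$ by $x(i)$. Process the groups in turn, each in nonincreasing order of $a_i/b_i$. Giving $i$ the sign $\varepsilon$ adds $a_i(A_\varepsilon+B_\varepsilon)$ to the sum in (6). Here $A_\varepsilon$ is the sum of $a_j$ over vertices of sign $\varepsilon$ in earlier groups, and $B_\varepsilon$ is the sum of $b_j$ over earlier vertices of sign $\varepsilon$ in the current group.

A dynamic program stores $A_+$, $B_+$, and the sum of $a_j$ over the vertices of sign $+$ processed so far in the current group. These determine the corresponding values for sign $-$. Each is at most the number of edges of the multigraph, so there are polynomially many states. ∎

*Proof of Theorem 2.* The crossing number is additive over blocks, and graphs on at most four vertices are planar. So assume that $G$ is 2-connected and has at least five vertices.

There is a vertex $s$ with $\mathrm{td}(G-s)\le3$. Since $G-s$ is connected, there is a vertex $t$ with $\mathrm{td}(G-s-t)\le2$. Ignoring multiplicities, $G-s-t$ is then a forest of stars. We find $s$ and $t$ by trying all pairs.

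For each star $C$, let $G_C$ be the subgraph induced by $V(C)\cup\{s,t\}$, without any edges $st$. These subgraphs are edge-disjoint, so $\mathrm{cr}(G)\ge\sum_C\mathrm{cr}(G_C)$.

The vertices $s,t$ and the centre of $C$ form a vertex cover of $G_C$. By Lemma 11, $G_C$ has an optimal drawing in a disc with $s$ and $t$ on the boundary. Place these discs side by side between $s$ and $t$, and add any edges $st$ without crossings. Hence $\mathrm{cr}(G)=\sum_C\mathrm{cr}(G_C)$, and Lemma 11 computes each term. ∎

## 7. Minimum Linear Arrangement

We simulate edge weights by spokes and vertex lengths by large stars. Let $H$ be a Layout instance with $\nu$ vertices, total edge weight $W\ge1$ and maximum length $P$. Put

$$M=4P^2W^2\nu^2,\qquad q_v=Mp(v),$$

$$C=\sum_vq_v(q_v+1)+\sum_{uv\in E(H)}w(uv)(q_u+q_v).$$

Form $H^*$ from $H^\circ$ by attaching $2q_v$ leaves to each $v\in V(H)$. Write $\mathrm{mla}$ for the optimal MLA value.

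**Lemma 12.** $\ C+2M\,\mathrm{opt}(H)-M\le\mathrm{mla}(H^*)<C+2M\,\mathrm{opt}(H)+M.$

*Proof.* **Upper bound.** Take an optimal order of $H$. Replace each $v$ by a block consisting of $q_v$ of its leaves, then $v$, then its other $q_v$ leaves. Put the middle vertex of each spoke in a gap between blocks, somewhere between the two ends of the spoke.

The star at $v$ costs $q_v(q_v+1)$. Each of the $w(uv)$ paths representing $uv$ costs at most

$$q_u+q_v+2\sum_{x\in V(H)\text{ between }u,v}q_x+\nu+W.$$

Summing, and using $W(\nu+W)<M$, gives the upper bound.

**Lower bound.** Take any arrangement of $H^*$. Each spoke costs at least the distance between its ends. Delete the middle vertices of the spokes and close the gaps, which increases no distance. Let $d$ be the resulting distance and $\pi$ the induced order of $V(H)$.

Let $\delta\ge0$ be the least number such that $d(u,v)\ge q_u+q_v-\delta$ whenever $u,v$ are consecutive in $\pi$. Note that $\delta\le2MP$. Summing over consecutive pairs gives

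$$\sum_{uv}w(uv)d(u,v)\ge\sum_{uv}w(uv)(q_u+q_v)+2M\,\mathrm{cost}(\pi)-W\nu\delta. \tag{7}$$

Suppose $v$ has $l$ leaves on its left. Its star costs $q_v(q_v+1)+(l-q_v)^2$, plus 1 for each pass of one of its edges over a vertex of another star. Let $\Delta\ge0$ be the total cost of the stars minus $\sum_vq_v(q_v+1)$. We claim that

$$\Delta\ge\frac{\delta^2}{16P^2}. \tag{8}$$

Assume $\delta>0$, and let $u,v$ be a consecutive pair attaining it, with $u$ on the left. Fewer than $q_u+q_v-\delta$ vertices lie between them. After reversing the arrangement and swapping names if necessary, at most $q_u-\delta/2$ leaves of $u$ lie between them.

Let $l$ count the leaves of $u$ to the left of $u$, and let $r$ count those to the right of $v$. Then $(l-q_u)+r\ge\delta/2$. Let $y$ count the leaves of $v$ to the right of $v$. There are three cases.

- If $l-q_u\ge\delta/4$, then $\Delta\ge\delta^2/16$.
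- If $y\le q_v/2$, then $\Delta\ge q_v^2/4\ge M^2/4$.
- Otherwise $r\ge\delta/4$ and $y\ge M/2$. Take a leaf $a$ of $u$ and a leaf $b$ of $v$, both to the right of $v$. Either $ua$ passes over $b$, or $vb$ passes over $a$. So $\Delta\ge ry\ge\delta M/8$.

Since $M\ge\delta/(2P)$, each case gives (8). Therefore

$$\Delta-W\nu\delta\ge\frac{\delta^2}{16P^2}-W\nu\delta\ge-4P^2W^2\nu^2=-M.$$

Adding the cost of the stars to (7) proves the lower bound. ∎

*Proof of Theorem 3.* Membership in NP is clear. Take $(H,K)$ from Proposition 7. By Lemma 12, $\mathrm{opt}(H)\le K$ if and only if $\mathrm{mla}(H^*)<C+2MK+M$. Each component of $H^*-c$ is a path on at most three vertices, possibly with pendant leaves. This gives the three parameter bounds in the first statement.

For the second statement, put $S=\sum_vp(v)$ and $\Lambda=6\nu S$. Multiply all edge weights of $H$ by $\Lambda$, and define $M$, $C$ and $H^*$ from the scaled instance. Form $H^{**}$ from $H^*$ by adding the following edges.

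1. For each $v\in V(H)$, join its $2q_v$ leaves into a path.
2. For each job, join one end of its leaf path to $c$.
3. Choose an end $\ell$ of the leaf path of $c$. For each $u$, join $\ell$ to one end of the path on $J_u$.

Regard each bundle of spokes as a single edge. The graph can then be built from the edge $c\ell$ by repeatedly adding a vertex adjacent to both ends of an existing edge. Add first the other leaves of $c$, then the jobs, and then their leaves. Such a graph is two-terminal series-parallel, and replacing edges by bundles of spokes preserves this property.

Consider the arrangement from the upper bound of Lemma 12, with the leaves of each block in path order. The leaf paths have total length at most $|V(H^*)|\le3MS$. There are at most $2\nu$ other new edges. So all new edges together cost at most $9\nu SM$. For a positive instance,

$$\mathrm{mla}(H^{**})<C+2M\Lambda K+M+9\nu SM\le C+2M\Lambda(K+1)-M.$$

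For a negative instance, Lemma 12 gives

$$\mathrm{mla}(H^{**})\ge\mathrm{mla}(H^*)\ge C+2M\Lambda(K+1)-M.$$

This separates the two cases. ∎

## 8. Remaining cases

The thresholds for treewidth, and for pathwidth and treedepth of multigraphs, are now exact. This paper does not determine the complexity of Crossing Number on simple graphs of pathwidth 3, of treedepth 5, or of feedback vertex set number 2. It also leaves open multigraphs with vertex cover number 4 or 5.
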